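\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ec}{\operatorname{Esscom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dm}{\,\frac{d\mu}{\mu}}

\begin{document}
\title{Essential commutants of multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be the Drury--Arveson space on the unit ball of $\mathbb{C}^d$, the Dirichlet space, or any other regular unitarily invariant complete Pick space with unbounded kernel.
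We prove that an operator commutes with all multipliers of $\cH$ modulo the compact operators if and only if it is the sum of a multiplier and an element of the C$^*$-algebra generated by the coordinate functions.
For the Hardy space of the disc this is Davidson's theorem (1977).
We also show that Davidson's theorem fails on the Bergman space: there the essential commutant of $H^\infty$ is not contained in the Toeplitz algebra, and is not commutative modulo the compact operators.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cH$ be a reproducing kernel Hilbert space and $\cM$ its multiplier algebra, which we identify with the algebra of the operators $M_f:h\mapsto fh$.
Write $\cK$ for the compact operators and $[X,Y]=XY-YX$.
The {\it essential commutant} of a set $A\subset\cB(\cH)$ is
\[
\ec(A)=\{X\in\cB(\cH)\,|\,[X,a]\in\cK\ \text{for every}\ a\in A\},
\]
and our problem is to find $\ec(\cM)$.
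For the Hardy space of the disc, Davidson \cite{Da} showed that it consists of the compact perturbations of the Toeplitz operators with symbols in $H^\infty+C$.
Ding and Sun \cite{Di-Su} extended his theorem to the Hardy space of the ball, and Didas, Eschmeier and Everard \cite{Di-Es-Ev} to Hardy spaces of strictly pseudoconvex domains.
Hasegawa \cite{Has} obtained versions for semicrossed products and for the Schatten classes, and the latter were carried over to several variables in \cite{Di-Es-Sc}.
All of these results depend on a supply of isometries in the algebra, such as inner functions.

The Drury--Arveson space $H^2_d$ with $d\geq2$ and the Dirichlet space lie outside this framework.
Their coordinate multipliers are not subnormal, and a multiplier of $H^2_d$ need not even be essentially hyponormal \cite{Fa-Xi2}.
It is known that the adjoints of the coordinate multipliers belong to $\ec(\cM)$; for $H^2_d$, Fang and Xia \cite{Fa-Xi1} proved that the commutators in question lie in the Schatten $p$-class for $p>2d$.
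To our knowledge, it has remained open on both spaces whether $\ec(\cM)$ contains anything beyond the closed algebra generated by these adjoints and $\cM$.

We answer this question for the following class of spaces.
Let $\B_d$ be the open unit ball of $\mathbb{C}^d$, $d<\infty$.
A {\it regular unitarily invariant complete Pick space} is a space on $\B_d$ with reproducing kernel
\begin{equation}\label{kernel}
K(z,w)=\sum_{n\geq0}a_n\langle z,w\rangle^n=\Big(1-\sum_{n\geq1}b_n\langle z,w\rangle^n\Big)^{-1},
\end{equation}
where $a_0=1$, $a_n>0$, $a_n/a_{n+1}\to1$ and $b_n\geq0$.
The kernel is unbounded exactly when $\sum a_n=\infty$.
Examples with unbounded kernel are given by $a_n=(n+1)^{-s}$ with $0\leq s\leq1$; here $s=0$ gives $H^2_d$, and $s=d=1$ gives the Dirichlet space.
The kernels $(1-\langle z,w\rangle)^{-s}$ with $0<s\leq 1$ are further examples.
We put $\cT=C^*(1,M_{z_1},\dots,M_{z_d})$, which contains $\cK$.

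\begin{theorem}\label{thmmain}
Let $\cH$ be a regular unitarily invariant complete Pick space on $\B_d$ with unbounded kernel. Then
\[
\ec(\cM)=\cM+\cT .
\]
In particular, $\cM+\cT$ is a norm closed algebra.
\end{theorem}

\begin{corollary}\label{cor}
For $\cH$ as in Theorem \ref{thmmain}, the image of $\cM+\cT$ in the Calkin algebra is a maximal commutative subalgebra, and
\[
\ec(C^*(\cM))=\{M_\varphi\in\cM\,|\,[M_\varphi,M_\varphi^*]\in\cK\}+\cT .
\]
\end{corollary}

The case $\cH=H^2_1$ of Theorem \ref{thmmain} is Davidson's theorem.
The hypothesis on the kernel cannot be omitted (see Remark \ref{rembdd}).
The proofs of Theorem \ref{thmmain} and Corollary \ref{cor} occupy Section 4.
They rest on the gliding hump argument of \cite{Da}, in the form it takes in \cite{Mu-Xi} and \cite[Section 4]{Has}: if commutators stay large near a boundary point, then a sum of multipliers concentrated ever closer to that point has a non-compact commutator.
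In \cite{Has} the symbol of the operator is produced by a limit along the powers of an isometry.
We replace that step by the following estimate, proved in Section 3.

\begin{theorem}\label{thmdist}
There is a universal constant $C$ such that, for every normalized complete Pick space $\cH$ and every $Z\in\cB(\cH)$,
\[
\dist(Z,\cM)\leq C\sup\{\|[Z,M_f]\|\,|\,f\in\cM,\ \|M_f\|\leq1\}.
\]
\end{theorem}

The plan of its proof, which is to truncate a random sum of multipliers piece by piece along an analytic partition of unity, comes from the work of Bourgain \cite{Bo} and Kislyakov \cite{Ki} on $H^\infty$.
Their constructions use boundary values and outer functions, whereas ours uses resolvents of $M_f^*M_f$.

Section 5 deals with the Bergman space $A^2$ of the disc, which is not a complete Pick space and for which $\cM=H^\infty$.
Let $\mathfrak{T}\supset\cK$ be the norm closed algebra generated by all Toeplitz operators on $A^2$ with symbols in $L^\infty(\D)$.
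Xia \cite{Xi} proved that $\ec(\mathfrak{T})$ consists of the compact perturbations of Toeplitz operators with bounded symbols of vanishing oscillation.
Together with Davidson's theorem, this suggests that every element of $\ec(H^\infty)$ should be a Toeplitz operator plus a compact one.
This turns out to be false.

\begin{theorem}\label{thmberg}
There exists $X\in\cB(A^2)\setminus\mathfrak{T}$ such that $X,X^*\in\ec(H^\infty)$ and $X^2\in\cK$.
Consequently, $\ec(H^\infty)$ is neither contained in $\mathfrak{T}$ nor commutative modulo $\cK$.
\end{theorem}

%
%
\section{Preliminaries}
A {\it normalized complete Pick space} is a separable Hilbert function space whose kernel $K$ has no zeros, satisfies $K(\cdot,z_0)=1$ for some point $z_0$, and is such that $1-1/K$ is positive semidefinite; see \cite{Ag-Mc}.
In such a space $\|1\|=1$ and the kernel functions are multipliers, so that $\cM$ is dense in $\cH$.
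The algebra $\cM$ is weakly closed in $\cB(\cH)$.
For a function $f$, the symbol $\|f\|$ always means the norm in $\cH$, and $\|f\|_\cM:=\|M_f\|$.
A finite or infinite sequence $(\varphi_i)$ in $\cM$ is a {\it contractive column} if $\sum_iM_{\varphi_i}^*M_{\varphi_i}\leq1$, and a {\it contractive row} if $\sum_iM_{\varphi_i}M_{\varphi_i}^*\leq1$.
We need three known results.

\begin{theorem}\label{known}
Let $\cH$ be a normalized complete Pick space.
\begin{itemize}
\item[(i)] {\rm (McCullough--Trent \cite{Mc-Tr})} If a closed subspace of $\cH\otimes\mathbb{C}^2$ is invariant under $\cM\otimes1$, then the projection onto it equals $M_\Theta M_\Theta^*$ for a contractive multiplier $\Theta$ from some $\cH\otimes\mathcal{E}$ to $\cH\otimes\mathbb{C}^2$.
\item[(ii)] {\rm (Jury--Martin \cite[Theorem 1.1]{Ju-Ma})} If $h_i\in\cH$ and $\sum_i\|h_i\|^2<\infty$, then there are a contractive column $(\varphi_i)$ and $F\in\cH$ such that $h_i=\varphi_iF$ for all $i$, $\|F\|^2\leq\sum_i\|h_i\|^2$, and $\cM F$ is dense in $\cH$.
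\item[(iii)] {\rm (Hartz \cite{Har})} Every contractive column is a contractive row.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lemres}
Let $\cH$ be a normalized complete Pick space. For $g\in\cM$ and $\lambda>0$, the function
\[
\psi_{g,\lambda}:=\lambda^2(\lambda^2+M_g^*M_g)^{-1}1
\]
is a multiplier, and $(\psi_{g,\lambda},\,\lambda^{-1}g\psi_{g,\lambda})$ is both a contractive column and a contractive row.
\end{lemma}

\begin{proof}
The graph of $\lambda^{-1}M_g$ is a closed invariant subspace of $\cH\otimes\mathbb{C}^2$, and the projection onto it sends $(x,0)$ to $(y,\lambda^{-1}gy)$ with $y=\lambda^2(\lambda^2+M_g^*M_g)^{-1}x$.
Write this projection as $M_\Theta M_\Theta^*$, and let $e=(1,0)\in\mathbb{C}^2$.
Since $1=K(\cdot,z_0)$, we obtain
\[
(\psi_{g,\lambda},\,\lambda^{-1}g\psi_{g,\lambda})=M_\Theta M_\Theta^*(1\otimes e)=\Theta(\cdot)\Theta(z_0)^*e .
\]
The right-hand side is a contractive column because $\|\Theta(z_0)^*e\|\leq1$.
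Theorem \ref{known}(iii) gives the assertion on rows.
\end{proof}

\begin{remark}\normalfont\label{remint}
If a family $f_\lambda$ is bounded in $\cM$ and depends continuously on $\lambda$ in the norm of $\cH$, then $M_{f_\lambda}$ is strongly continuous.
Indeed, $M_{f_\lambda}x=M_xf_\lambda$ for $x$ in the dense set $\cM$.
Integrals of multipliers below are taken in the strong operator topology, and they lie in $\cM$ because $\cM$ is weakly closed.
\end{remark}

In the rest of this section $\cH$ is a regular unitarily invariant complete Pick space on $\B_d$.
The polynomials are multipliers and are dense in $\cH$, and homogeneous polynomials of different degrees are orthogonal.
Hence, for a polynomial $r$, the vector $M_f^*r$ is a polynomial of degree at most $\deg r$, and it depends only on the Taylor coefficients of $f$ up to that degree.

Denote by $\dot X$ the image of $X$ in the Calkin algebra.
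We have $\cK\subset\cT$, and there is a $*$-isomorphism $\cT/\cK\cong C(\partial\B_d)$ taking $\dot M_{z_j}$ to $z_j$; see \cite{Ar} for $H^2_d$ and \cite[Theorem 4.6]{Gu-Hu-Xu} in general.
We use this identification without further comment.
By Fuglede's theorem, an element of the Calkin algebra which commutes with the normal elements $\dot M_{z_j}$ commutes with all of $C(\partial\B_d)$. Thus
\begin{equation}\label{easy}
\cM+\cT\subset\ec(\cM)\subset\ec(\cT).
\end{equation}

Let $U_th(z)=h(e^{it}z)$, and let $\sigma_n(X)$ be the average of $U_tXU_t^*$ against the $n$-th Fej\'er kernel.
The maps $\sigma_n$ are contractive, $\sigma_n(T)\to T$ in norm for $T\in\cT$, and $\sigma_n(M_\varphi)=M_{\sigma_n\varphi}$, where the polynomial $\sigma_n\varphi$ is the $n$-th Fej\'er mean of $\varphi$.
The next lemma is proved by the familiar argument for $H^\infty+C$; cf.\ \cite{Ru}.

\begin{lemma}\label{lemclosed}
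The space $\cM+\cT$ is norm closed.
\end{lemma}

\begin{proof}
For $T\in\cT$ and $\varphi\in\cM$ we have $\|T-M_{\sigma_n\varphi}\|\leq\|T-\sigma_n(T)\|+\|T-M_\varphi\|$.
So $\dist(T,\cM\cap\cT)=\dist(T,\cM)$, and the natural map $\cT/(\cM\cap\cT)\to\cB(\cH)/\cM$ is isometric.
Its range is therefore closed, and $\cM+\cT$ is the preimage of that range in $\cB(\cH)$.
\end{proof}

The following peak functions are standard; cf.\ \cite[Lemma 3.1]{Cl-Ti}.

\begin{lemma}\label{lempeak}
Assume that $K$ is unbounded, and let $\zeta\in\partial\B_d$.
Then $\beta_\zeta(z):=\sum_{n\geq1}b_n\langle z,\zeta\rangle^n$ is a contractive multiplier and $|\beta_\zeta|<1$ on $\B_d$.
Moreover, $M_{\beta_\zeta}\in\cT$, and the function $\dot M_{\beta_\zeta}\in C(\partial\B_d)$ takes the value $1$ at $\zeta$.
\end{lemma}

\begin{proof}
Since $\sum a_n=\infty$, \eqref{kernel} gives $\sum b_n=1$. The kernel
\[
K(z,w)\Big(1-\sum_nb_n\langle z,\zeta\rangle^n\langle\zeta,w\rangle^n\Big)
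=1+K(z,w)\sum_nb_n\big(\langle z,w\rangle^n-\langle z,\zeta\rangle^n\langle\zeta,w\rangle^n\big)
\]
is positive semidefinite, which means that $(b_n^{1/2}\langle\cdot,\zeta\rangle^n)_n$ is a contractive row.
Hence $\|\sum_{n\in I}b_n\langle\cdot,\zeta\rangle^n\|_\cM^2\leq\sum_{n\in I}b_n$ for each finite set $I$.
The series defining $\beta_\zeta$ thus converges in the norm of $\cM$, and all the assertions follow.
\end{proof}

%
%
\section{Proof of Theorem \ref{thmdist}}
In this section $\cH$ is an arbitrary normalized complete Pick space.
Let $\omega=(\omega_1,\dots,\omega_n)$ consist of independent random variables, each uniformly distributed on the cube roots of unity.
For multipliers $\gamma_1,\dots,\gamma_n$ put $\gamma_\omega=\sum_i\omega_i\gamma_i$.
For $g\in\cM$ and $t>0$ we define the truncation
\[
g^{[t]}:=g\,\psi_{g,t}.
\]
Lemma \ref{lemres} says that $\|g^{[t]}\|_\cM\leq t$.
The map $g\mapsto g^{[t]}$ is norm continuous from $\cM$ to $\cH$.

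\begin{lemma}\label{lemtrunc}
If $(\gamma_i)_{i=1}^n$ is a contractive column, then
\[
\E\|\gamma_\omega-\gamma_\omega^{[t]}\|^2\leq\frac{1}{2t^2}\sum_i\|\gamma_i\|^2 .
\]
\end{lemma}

\begin{proof}
For $g\in\cM$ and $T=M_g^*M_g$ we have $g-g^{[t]}=M_gT(t^2+T)^{-1}1$.
As $s^3(t^2+s)^{-2}\leq s^2/4t^2$ for $s\geq0$, it follows that $\|g-g^{[t]}\|^2\leq\|M_g^*g\|^2/4t^2$.
The variables $1$ and $\overline{\omega_i}\omega_j$, $i\neq j$, are orthonormal, so
\[
\E\|M_{\gamma_\omega}^*\gamma_\omega\|^2
=\Big\|\sum_iM_{\gamma_i}^*\gamma_i\Big\|^2+\sum_{i\neq j}\|M_{\gamma_i}^*\gamma_j\|^2 .
\]
The first term is at most $\sum_i\|\gamma_i\|^2$ since $(\gamma_i)$ is a contractive column.
The second has the same bound since $(\gamma_i)$ is also a contractive row.
\end{proof}

We need a version of Lemma \ref{lemtrunc} in which the error is multiplied by a prescribed vector $G$.
To this end we first dominate $G$ by a multiplier with positive real part.
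On the disc, this corresponds to taking the Herglotz transform of $|G|$.
For a different use of functions with positive real part in complete Pick spaces, see \cite{AHMR}.

Suppose that $u\in\cM$ and $\re M_u\geq\eta$ for some $\eta>0$.
For $\mu>0$ the operator $\mu+M_u$ is invertible, so
\[
r_\mu:=\frac{\mu}{\mu+u},\qquad s_\mu:=1-r_\mu=\frac{u\,r_\mu}{\mu},\qquad w_\mu:=r_\mu s_\mu
\]
are multipliers.
Let $R_\mu$, $S_\mu$, $W_\mu$ be the corresponding operators.
For $x\in\cH$ we have
\begin{equation}\label{acc}
0\leq\mu^{-1}\re\langle M_uR_\mu x,R_\mu x\rangle=\re\langle S_\mu x,R_\mu x\rangle\leq\tfrac14\|x\|^2,
\end{equation}
where the last inequality holds because $S_\mu x+R_\mu x=x$.
The same is true with all operators replaced by their adjoints.
In particular, $R_\mu$ and $S_\mu$ are contractions.
Note also that $\|R_\mu\|\leq\mu/\eta$ and $\|S_\mu\|\leq\|u\|_\cM/\mu$.

\begin{lemma}\label{lempart}
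For $u$ as above and $x\in\cH$,
\[
\int_0^\infty\|W_\mu x\|^2\dm\leq\frac{\|x\|^2}{2},\qquad
\int_0^\infty\|W_\mu^*x\|^2\dm\leq\frac{\|x\|^2}{2},\qquad
60\int_0^\infty r_\mu^3s_\mu^4\dm=1 .
\]
\end{lemma}

\begin{proof}
One has $\mu\frac{d}{d\mu}R_\mu=W_\mu$, and $R_\mu$ tends in norm to $0$ as $\mu\to0$ and to $1$ as $\mu\to\infty$.
With $y=R_\mu x$, the first inequality in \eqref{acc} gives
\[
\mu\frac{d}{d\mu}\|R_\mu x\|^2=2\re\langle S_\mu y,y\rangle\geq2\|S_\mu y\|^2=2\|W_\mu x\|^2 .
\]
Integration proves the first estimate, and the second is proved in the same way.
The last integral converges in the norm of $\cM$ and equals $\int_0^1r^2(1-r)^3\,dr=1/60$.
\end{proof}

\begin{lemma}\label{lemmaj}
For each non-zero $G\in\cM$ there exists $u\in\cM$, with $\re M_u\geq\eta$ for some $\eta>0$, such that
\[
\|u\|\leq\pi\|G\|\qquad\text{and}\qquad\|r_\mu^2G\|_\cM\leq2\mu/\pi\quad(\mu>0).
\]
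\end{lemma}

\begin{proof}
Put $\Lambda=\|G\|_\cM$, $T=M_G^*M_G$, $T'=M_GM_G^*$ and $\psi_\lambda=\psi_{G,\lambda}$.
By Lemma \ref{lemres} and Remark \ref{remint},
\[
v:=\int_0^\Lambda(1-\psi_\lambda)\,d\lambda
\]
is a multiplier.
As a vector, $v=\tau(T)1$, where $\tau(s)=\int_0^\Lambda s(\lambda^2+s)^{-1}d\lambda=\sqrt s\arctan(\Lambda/\sqrt s)$.
On $[0,\Lambda^2]$ we have $\frac\pi4\sqrt s\leq\tau(s)\leq\frac\pi2\sqrt s$.
In particular, $\|v\|\leq\frac\pi2\|T^{1/2}1\|=\frac\pi2\|G\|$.

Let $x\in\cH$ and $y=M_{\psi_\lambda}x$.
The column estimate of Lemma \ref{lemres} reads $\|y\|^2+\lambda^{-2}\|M_Gy\|^2\leq\|x\|^2$. Therefore
\begin{align*}
2\re\langle x-y,x\rangle&=\|x-y\|^2+\|x\|^2-\|y\|^2\\
&\geq\|x-y\|^2+\lambda^{-2}\|M_Gy\|^2\geq\langle T(\lambda^2+T)^{-1}x,x\rangle,
\end{align*}
the last expression being the squared distance from $(x,0)$ to the graph of $\lambda^{-1}M_G$.
For $y=M_{\psi_\lambda}^*x$ the row estimate reads $\|y\|^2+\lambda^{-2}\|M_G^*y\|^2\leq\|x\|^2$, so the same computation applies with $M_G^*$ and $T'$ in place of $M_G$ and $T$.
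Integrating over $\lambda$, we get
\[
\re M_v\geq\tfrac\pi8\,T^{1/2}\qquad\text{and}\qquad\re M_v\geq\tfrac\pi8\,(T')^{1/2}.
\]

Set $u=v+\frac\pi2\|G\|$.
These two inequalities, combined with \eqref{acc} and its adjoint version, show that $\|T^{1/4}R_\mu\|^2$ and $\|(T')^{1/4}R_\mu^*\|^2$ are at most $2\mu/\pi$.
The polar decomposition yields $M_G=(T')^{1/4}VT^{1/4}$ with a partial isometry $V$.
Since $R_\mu$ commutes with $M_G$,
\[
\|r_\mu^2G\|_\cM=\|R_\mu M_GR_\mu\|\leq\|R_\mu(T')^{1/4}\|\,\|T^{1/4}R_\mu\|\leq2\mu/\pi .\qedhere
\]
\end{proof}

\begin{proposition}\label{proptrunc}
Let $(\varphi_i)_{i=1}^n$ be a contractive column, $G\in\cH$ and $t>0$.
There are multipliers $f_\omega$ such that
\[
\|f_\omega\|_\cM\leq30t\qquad\text{and}\qquad\big(\E\|(\varphi_\omega-f_\omega)G\|^2\big)^{1/2}\leq\frac{43}{t}\|G\| .
\]
\end{proposition}

\begin{proof}
We may suppose that $G\neq0$.
Assume first that $G\in\cM$, take $u$ from Lemma \ref{lemmaj}, and define
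\[
f_\omega=60\int_0^\infty w_\mu\,r_\mu\,(s_\mu^2\varphi_\omega)^{[t]}\,w_\mu\dm .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lempart},
\[
|\langle f_\omega x,y\rangle|\leq60t\int_0^\infty\|W_\mu x\|\,\|W_\mu^*y\|\dm\leq30t\|x\|\|y\|.
\]
Without the truncation, the integral defining $f_\omega$ would equal $\varphi_\omega$, again by Lemma \ref{lempart}.
Thus, with $e_{\mu,\omega}=s_\mu^2\varphi_\omega-(s_\mu^2\varphi_\omega)^{[t]}$,
\[
(\varphi_\omega-f_\omega)G=60\int_0^\infty W_\mu S_\mu\big((r_\mu^2G)\,e_{\mu,\omega}\big)\dm .
\]
Pair this with a unit vector and use Lemmas \ref{lempart} and \ref{lemmaj} to obtain
\[
\|(\varphi_\omega-f_\omega)G\|^2\leq\frac{7200}{\pi^2}\int_0^\infty\mu^2\|e_{\mu,\omega}\|^2\dm .
\]
Lemma \ref{lemtrunc} applies to the contractive column $(s_\mu^2\varphi_i)_i$.
Since $\mu s_\mu^2=W_\mu u$, it gives
\[
\mu^2\,\E\|e_{\mu,\omega}\|^2\leq\frac{\mu^2}{2t^2}\sum_i\|\varphi_is_\mu^2\|^2\leq\frac{\mu^2}{2t^2}\|s_\mu^2\|^2=\frac{\|W_\mu u\|^2}{2t^2}.
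\]
Consequently,
\[
\E\|(\varphi_\omega-f_\omega)G\|^2\leq\frac{7200}{\pi^2}\cdot\frac{\|u\|^2}{4t^2}\leq\frac{1800}{t^2}\|G\|^2 .
\]

For general $G$, apply this to a multiplier $G'$ close to $G$ in $\cH$.
The bound $\|\varphi_\omega-f_\omega\|_\cM\leq n+30t$ does not depend on $G'$, and $\sqrt{1800}<43$.
Hence the asserted inequality holds once $\|G-G'\|$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdist}]
Let $\varepsilon$ be the supremum in the statement, and assume that $D:=\dist(Z,\cM)>0$.
The distance is attained because $\cM$ is weak$^*$ closed.
Subtracting a multiplier from $Z$, we may assume that $\|Z\|=D$.
We claim that
\begin{equation}\label{column}
\Big(\sum_i\|[Z,M_{\varphi_i}]F\|^2\Big)^{1/2}\leq5160\,\varepsilon+\frac D2
\end{equation}
whenever $(\varphi_i)$ is a contractive column and $\|F\|\leq1$.

It is enough to treat finite columns, for which the left-hand side equals $(\E\|[Z,M_{\varphi_\omega}]F\|^2)^{1/2}$.
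By Theorem \ref{known}(ii) we can write $F=m_1G$ and $ZF=Dm_2G$, where $(m_1,m_2)$ is a contractive column and $\|G\|\leq\sqrt2$.
Every $g\in\cM$ then satisfies
\[
\|[Z,M_g]F\|\leq D\big(\|m_1gG\|+\|m_2gG\|\big)\leq\sqrt2D\|gG\| .
\]
Take $f_\omega$ from Proposition \ref{proptrunc} and split $\varphi_\omega=f_\omega+(\varphi_\omega-f_\omega)$.
This bounds the left-hand side of \eqref{column} by $30t\varepsilon+86D/t$, and the choice $t=172$ proves the claim.

By duality with the trace class, $D$ is the supremum of $|\sum_i\langle Zh_i,y_i\rangle|$ over all sequences with $\sum_i\|h_i\|^2\leq1$, $\sum_i\|y_i\|^2\leq1$ and
\[
\sum_i\langle fh_i,y_i\rangle=0\qquad(f\in\cM).
\]
Given such sequences, factor $h_i=\varphi_iF$ as in Theorem \ref{known}(ii).
The vector $\sum_iM_{\varphi_i}^*y_i$ is orthogonal to $\cM F$, so it is zero.
Hence $\sum_i\langle M_{\varphi_i}ZF,y_i\rangle=0$, and
\[
\Big|\sum_i\langle Zh_i,y_i\rangle\Big|=\Big|\sum_i\langle[Z,M_{\varphi_i}]F,y_i\rangle\Big|\leq5160\,\varepsilon+\frac D2 .
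\]
Taking the supremum, we arrive at $D\leq10320\,\varepsilon$.
\end{proof}

%
%
\section{Proof of Theorem \ref{thmmain}}
Let $\cH$ be as in Theorem \ref{thmmain}.
For $\zeta\in\partial\B_d$ put $p_\zeta=(1+\beta_\zeta)/2$, with $\beta_\zeta$ from Lemma \ref{lempeak}.

The first lemma is the gliding hump.
Multiplier norms are not supremum norms here, so humps with almost disjoint supports need not have a bounded sum.
We get around this by squaring the humps, which turns their sum into a product of a row, a diagonal and a column.

\begin{lemma}\label{lemhump}
If $X\in\ec(\cM)$ and $\zeta\in\partial\B_d$, then
\[
\lim_{m\to\infty}\ \sup_{\|f\|_\cM\leq1}\|[X,M_f]M_{p_\zeta}^m\|=0 .
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_\zeta$, $p=p_\zeta$ and $\theta(w)=(1+w)/2$.
The operator $1-M_p$ is injective.
A contraction and its adjoint have the same fixed vectors, so $1-M_p$ has dense range.
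Since $\theta^m(1-\theta)\to0$ uniformly on $\overline\D$, von Neumann's inequality shows that $\|M_p^m(1-M_p)\|\to0$.
Hence $M_p^m\to0$ strongly.

The supremum in the statement is non-increasing in $m$.
Suppose that it exceeds $2\varepsilon>0$ for every $m$.
We choose inductively integers $m_k$, $n_k$, contractive multipliers $f_k$, and neighbourhoods $O_k$ of $1$ that are open in $\overline\D$.
Start with $m_1=1$.
Given $m_k$, choose $f_k$ with $\|[X,M_{f_k}]M_p^{2m_k}\|>2\varepsilon$.
Since $(1-M_p^n)^2\to1$ strongly, there is $n_k$ such that
\begin{equation}\label{big}
\|[X,M_{f_k}]M_{\alpha_k}^2\|>2\varepsilon,\qquad\text{where}\quad
A_k:=\theta^{m_k}(1-\theta^{n_k}),\quad\alpha_k:=A_k\circ\beta .
\end{equation}
As $A_j(1)=0$, we can choose $O_k$ so that $|A_j|\leq2^{-j}$ on $O_k$ for all $j\leq k$.
Finally, choose $m_{k+1}>m_k$ so that $2|\theta|^{m_{k+1}}\leq2^{-k-1}$ on $\overline\D\setminus O_k$.

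With these choices, at each $w\in\overline\D$ the inequality $|A_k(w)|>2^{-k}$ holds for at most one $k$.
So $\sum_k|A_k|^2\leq5$ on $\overline\D$, and a unitary dilation of $M_\beta$ gives
\begin{equation}\label{rowcol}
\sum_kM_{\alpha_k}^*M_{\alpha_k}\leq5,\qquad\sum_kM_{\alpha_k}M_{\alpha_k}^*\leq5 .
\end{equation}
By \eqref{big} and the identity
\[
[X,M_{f_k\alpha_k^2}]=[X,M_{f_k}]M_{\alpha_k}^2+M_{f_k}[X,M_{\alpha_k^2}],
\]
we can pick $f_k'\in\{f_k,1\}$ such that $g_k:=\alpha_kf_k'\alpha_k$ satisfies $\|[X,M_{g_k}]\|>\varepsilon$.
By \eqref{rowcol}, every finite sum of distinct $g_k$ has multiplier norm at most $5$.
Since also $\sum_k|g_k(z)|\leq5$ for $z\in\B_d$, every subseries of $\sum_kM_{g_k}$ converges in the weak operator topology to an element of $\cM$.

The operators $C_k=[X,M_{g_k}]$ are compact.
They tend to $0$ strongly, because $\|g_kx\|\leq4\|p^{2m_k}x\|$ for $x\in\cH$.
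We finish as in \cite[Lemma 2.1]{Mu-Xi}.
Take unit vectors $x_k$ with $C_k^*C_kx_k=\|C_k\|^2x_k$.
Then $|\langle x_k,y\rangle|\leq\|C_ky\|/\varepsilon$ for all $y$, so $x_k\to0$ weakly.
We can therefore select $k(1)<k(2)<\cdots$ such that
\[
\|C_{k(j)}x_{k(i)}\|\leq2^{-j-1}\varepsilon\qquad(i\neq j).
\]
For $j<i$ this uses compactness, and for $j>i$ strong convergence.
The multiplier $g=\sum_jg_{k(j)}$ now satisfies $\|[X,M_g]x_{k(i)}\|\geq\varepsilon/2$ for every $i$.
Thus $[X,M_g]$ is not compact, contrary to the hypothesis.
\end{proof}

The second lemma shows that $\cM+\cT$ is an algebra.

\begin{lemma}\label{lemalg}
If $\varphi\in\cM$ and $T\in\cT$, then $M_\varphi T\in\cM+\cT$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem and Lemma \ref{lemclosed}, we may take $T=M_q^*M_r$ with polynomials $q$ and $r$.
Then $M_\varphi T-M_q^*M_{r\varphi}$ is compact by \eqref{easy}.
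So it suffices to prove that $M_q^*M_\varphi\in\cM+\cT$ for every $\varphi\in\cM$.
Put $\varphi_n=\varphi-\sigma_n\varphi$. We claim that
\begin{equation}\label{unif}
\lim_{n\to\infty}\ \sup_{\|f\|_\cM\leq1}\|[M_q^*,M_f]M_{\varphi_n}\|=0 .
\end{equation}

If not, then after passing to a subsequence there are contractive multipliers $f_n$ and unit vectors $x_n$ such that $\|[M_q^*,M_{f_n}]\varphi_nx_n\|$ is bounded away from $0$.
Fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$.
Let $\cH_0$ be the Hilbert space obtained from the weakly null sequences in $\cH$ and the semi-inner product $\lim_{\mathcal{U}}\langle y_n,y_n'\rangle$.
Acting termwise, $\cB(\cH)$ has a $*$-representation on $\cH_0$ that annihilates $\cK$.
Hence $M_q$ acts as a normal operator $N$.

For each polynomial $r$, the vectors $M_{f_n}^*r$ form a bounded subset of a finite-dimensional space.
Consequently, $(y_n)\mapsto(f_ny_n)$ preserves weakly null sequences and defines a contraction $\Phi$ on $\cH_0$.
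It commutes with $N$, hence with $N^*$ by Fuglede's theorem.
The multipliers $\varphi_n$ are uniformly bounded and their Taylor coefficients tend to $0$, so $\|M_{\varphi_n}^*r\|\to0$ for each polynomial $r$.
Thus $(\varphi_nx_n)$ is weakly null.
By our choice $[N^*,\Phi]$ does not vanish on this sequence, which is a contradiction. This proves \eqref{unif}.

Since $[M_q^*M_{\varphi_n},M_f]=[M_q^*,M_f]M_{\varphi_n}$, Theorem \ref{thmdist} and \eqref{unif} imply that $\dist(M_q^*M_{\varphi_n},\cM)\to0$.
Moreover, $M_q^*M_\varphi-M_q^*M_{\varphi_n}=M_q^*M_{\sigma_n\varphi}$ lies in $\cT$.
An appeal to Lemma \ref{lemclosed} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
In view of \eqref{easy}, we have to show that a given $X\in\ec(\cM)$ lies in $\cM+\cT$.
Let $\varepsilon>0$.
Note that $[XM_{p_\zeta}^m,M_f]=[X,M_f]M_{p_\zeta}^m$.
By Lemma \ref{lemhump} and Theorem \ref{thmdist}, for each $\zeta\in\partial\B_d$ there are a power $h_\zeta$ of $p_\zeta$ and a multiplier $\varphi_\zeta$ such that
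\[
XM_{h_\zeta}=M_{\varphi_\zeta}+E_\zeta,\qquad\|E_\zeta\|\leq\varepsilon .
\]
Here $E_\zeta\in\ec(\cM)$, so $\dot E_\zeta$ commutes with $C(\partial\B_d)$ by \eqref{easy}.
By Lemma \ref{lempeak}, $\dot M_{h_\zeta}$ is a continuous function with value $1$ at $\zeta$; we denote it again by $h_\zeta$.

Cover $\partial\B_d$ by finitely many of the open sets $\{|h_{\zeta_j}|>1/2\}$, and let $(\chi_j)$ be a continuous partition of unity subordinate to this cover.
The functions $t_j=\chi_j^{1/2}/h_{\zeta_j}$, extended by $0$, are continuous, and $\sum_j|t_j|^2\leq4$.
In the Calkin algebra,
\[
\dot X=\sum_j\dot Xh_{\zeta_j}\chi_j^{1/2}t_j
=\sum_j\dot M_{\varphi_{\zeta_j}}\chi_j^{1/2}t_j+\sum_j\chi_j^{1/2}\dot E_{\zeta_j}t_j .
\]
The first sum on the right belongs to the image of $\cM+\cT$ by Lemma \ref{lemalg}.
The second has norm at most
\[
\Big\|\sum_j\chi_j\Big\|_\infty^{1/2}\ \max_j\|E_{\zeta_j}\|\ \Big\|\sum_j|t_j|^2\Big\|_\infty^{1/2}\leq2\varepsilon .
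\]
As $\cK\subset\cT$, this gives $\dist(X,\cM+\cT)\leq2\varepsilon$.
Since $\varepsilon$ was arbitrary, Lemma \ref{lemclosed} yields $X\in\cM+\cT$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{easy}, the algebra $\cM+\cT$ is commutative modulo $\cK$.
By Theorem \ref{thmmain}, it contains every operator that commutes with it modulo $\cK$.
This is the first assertion.

Next, $X\in\ec(C^*(\cM))$ if and only if both $X$ and $X^*$ belong to $\ec(\cM)$.
Equivalently, $X=M_\varphi+T$ with $T\in\cT$ and $M_\varphi^*\in\ec(\cM)$.
The last condition clearly makes $\dot M_\varphi$ normal, and the converse is Fuglede's theorem.
\end{proof}

\begin{remark}\normalfont\label{rembdd}
Take $d=1$ and $a_n=(n+1)^{-2}$, which gives a regular complete Pick space with bounded kernel.
Here $\cH=\{f\,|\,f'\in H^2\}$ is an algebra, so the polynomials are norm dense in $\cM$ and $\cM\subset\cT$.
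The diagonal operator $z^n\mapsto\sin(\log(n+1))z^n$ commutes with $M_z$ modulo $\cK$, and hence lies in $\ec(\cM)$.
It does not lie in $\cT$, because a rotation invariant element of $\cT$ is a scalar plus a compact operator.
So Theorem \ref{thmmain} fails for this space.
\end{remark}

%
%
\section{The Bergman space}
To prove Theorem \ref{thmberg} we dilate $H^\infty$ to an algebra of normal operators of infinite multiplicity, and compress a suitable element of its commutant.
The building blocks are again humps, now placed at widely separated frequencies.

We start with a matrix acting on $\ell^2=\ell^2(\mathbb{N})$, $\mathbb{N}=\{1,2,\dots\}$.
Let $(\delta_k)$ be the standard basis, and let $q_{\leq i}$ and $q_{\geq i}$ be the projections onto the closed spans of the $\delta_k$ with $k\leq i$ and $k\geq i$, respectively.
The next lemma is a variant of the classical example for the unboundedness of triangular truncation.

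\begin{lemma}\label{lemmat}
There is a non-compact $a\in\cB(\ell^2)$ such that $a^2=0$ and
\[
\|q_{\leq i}\,a\,q_{\geq i}\|+\|q_{\geq i}\,a\,q_{\leq i}\|\to0\qquad(i\to\infty).
\]
In particular, $\|a\delta_i\|\to0$.
\end{lemma}

\begin{proof}
Divide $\mathbb{N}$ into consecutive intervals $B_n$ with $|B_n|=2n$, and put $l_n=\sum_{m=1}^{2n}1/m$.
Let $a_{jk}=(l_n|j-k|)^{-1}$ if $j$ is odd, $k$ is even and $j,k\in B_n$, and let all other entries be $0$.
Row and column sums are at most $2$, so $a$ is bounded.
Clearly $a^2=0$.

For $i\in B_n$, the entries of either corner vanish outside $B_n\times B_n$ and are at most $2l_n^{-1}(|j-i|+|k-i|+1)^{-1}$.
By Hilbert's inequality, both corners have norm at most $2\pi/l_n$.

Let $x_n$ and $y_n$ be the normalized indicator functions of the even and of the odd elements of $B_n$.
Each even $k\in B_n$ has at least $n/2$ odd elements of $B_n$ on one side of it.
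Hence $\langle ax_n,y_n\rangle\geq\log(n/2)/(2l_n)\to1/2$, and $a$ is not compact.
\end{proof}

Let $e_m=(m+1)^{1/2}z^m$, $m\geq0$, be the standard orthonormal basis of $A^2$, and let $\xi_m\in L^2(0,1)$ be the normalized indicator function of $(0,1/(m+1))$.
Define an isometry
\[
J:A^2\to\mathcal{L}:=L^2(\T)\otimes L^2(0,1),\qquad Je_m=\zeta^m\otimes\xi_m,
\]
where $\zeta$ now denotes the coordinate on $\T$, and set $P=JJ^*$.
For $f\in H^\infty$, let $V_f$ be the operator on $\mathcal{L}$ of multiplication by $f$ in the first variable.
Since $\langle\xi_m,\xi_{m+s}\rangle=((m+1)/(m+s+1))^{1/2}$ for $s\geq0$, the identity
\[
J^*V_fJ=M_f
\]
holds for monomials, and then for all $f\in H^\infty$ by Fej\'er summation.

Choose integers $0=L_0<N_1<L_1<N_2<L_2<\cdots$, and let $\eta_k$ be the normalized indicator function of $(1/(L_k+1),1/(N_k+1))$.
The $\eta_k$ are orthonormal, and $\langle\xi_m,\eta_k\rangle=0$ for $m\geq L_k$.
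By taking first $N_k$ and then $L_k$ large enough, we arrange the following:
\begin{itemize}
\item[(B1)] $\langle\xi_m,\eta_k\rangle\leq2^{-k}$ for $0\leq m\leq L_{k-1}$;
\item[(B2)] $\|\eta_k-\xi_{N_k+n}\|\leq2^{-k}$ for $|n|\leq L_{k-1}$;
\item[(B3)] $L_k\geq kL_{k-1}$.
\end{itemize}
Define an isometry $W:L^2(\T)\otimes\ell^2\to\mathcal{L}$ by $W(x\otimes\delta_k)=\zeta^{N_k}x\otimes\eta_k$.
With $a$ from Lemma \ref{lemmat}, put
\[
Y=W(1\otimes a)W^*,\qquad X=J^*YJ .
\]
Then $Y^2=0$, and both $Y$ and $Y^*$ commute with every $V_f$.

\begin{lemma}\label{lemess}
The operator $[P,Y]$ is compact, whereas $X$ is not.
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the projection of $L^2(\T)$ onto the span of the $\zeta^n$ with $|n|\leq L_k$.
Let $\Pi^+$ and $\Pi^-$ be the projections of $L^2(\T)\otimes\ell^2$ that act on $L^2(\T)\otimes\delta_k$ as $\Pi_k$ and $\Pi_{k-1}$, respectively.
The vector $J^*W(\zeta^n\otimes\delta_k)$ is zero unless $0\leq N_k+n<L_k$. Hence $PW=PW\Pi^+$.

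The projection $P$ preserves each space $\zeta^m\otimes L^2(0,1)$.
So (B2) shows that the restriction of $(1-P)W\Pi^-$ to $L^2(\T)\otimes\delta_k$ is a finite rank operator of norm at most $2^{-k}$.
Therefore $(1-P)W\Pi^-$ is compact, and modulo compact operators
\[
(1-P)YP\equiv(1-P)W\,(1-\Pi^-)(1\otimes a)\Pi^+\,W^*P .
\]
Now
\[
(1-\Pi^-)(1\otimes a)\Pi^+=\bigoplus_{i\geq1}(\Pi_i-\Pi_{i-1})\otimes q_{\leq i}\,a\,q_{\geq i}
\]
is a direct sum of finite rank operators whose norms tend to $0$.
Thus $(1-P)YP$ is compact.
The same argument applies to $a^*$, so $[P,Y]$ is compact.

Define an isometry $W_0:\ell^2\to\mathcal{L}$ by $W_0x=W(\zeta^0\otimes x)$.
Since $\zeta^0\otimes x$ lies in the range of $\Pi^-$, the operator $(1-P)W_0$ is compact.
Hence $W_0^*JXJ^*W_0=W_0^*PYPW_0$ is a compact perturbation of $W_0^*YW_0=a$, and so $X$ is not compact.
\end{proof}

Let $\kappa_z$ be the normalized reproducing kernel of $A^2$ at $z\in\D$.

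\begin{lemma}\label{lember}
We have $\langle X\kappa_z,\kappa_z\rangle\to0$ as $|z|\to1$.
\end{lemma}

\begin{proof}
Let $Q_k$ be the projection of $A^2$ onto the span of the $e_m$ with $L_{k-1}\leq m<L_k$.
The $k$-th component of $W^*J$ is the map $e_m\mapsto\langle\xi_m,\eta_k\rangle\zeta^{m-N_k}\otimes\delta_k$.
It vanishes for $m\geq L_k$, and by (B1) its restriction to the span of the $e_m$ with $m<L_{k-1}$ has finite rank and norm at most $2^{-k}$.
So $W^*J$ is a compact perturbation of a contraction $\Gamma$ such that $\Gamma Q_k$ has range in $L^2(\T)\otimes\delta_k$ for every $k$.
In particular, $\|(1\otimes a)\Gamma Q_k\|\leq\|a\delta_k\|\to0$.
As $\kappa_z\to0$ weakly, it suffices to prove that $\|(1\otimes a)\Gamma\kappa_z\|\to0$.

Put $t=(1-|z|^2)^{-1}$ and fix $c>1$.
The numbers $|\langle\kappa_z,e_m\rangle|^2=t^{-2}(m+1)|z|^{2m}$ form a probability distribution, under which the mean of $m+1$ is at most $2t$.
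The indices with $m+1\leq t/c$ therefore carry mass at most $c^{-2}$, and those with $m+1\geq ct$ carry mass at most $2/c$.
By (B3), for $|z|$ close to $1$ the remaining indices meet at most two of the intervals $[L_{k-1},L_k)$, and the corresponding $k$ tend to infinity as $|z|\to1$.
It follows that
\[
\limsup_{|z|\to1}\|(1\otimes a)\Gamma\kappa_z\|\leq\|a\|\,(c^{-2}+2/c)^{1/2},
\]
and we let $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmberg}]
Let $f\in H^\infty$. By Lemma \ref{lemess}, modulo $\cK$ we have
\[
[X,M_f]=J^*(YPV_f-V_fPY)J\equiv J^*[Y,V_f]J=0,\qquad X^2\equiv J^*Y^2J=0 .
\]
In the same way, $[X^*,M_f]$ is compact.
A theorem of Su\'arez \cite{Su} states that every $S\in\mathfrak{T}$ with $\langle S\kappa_z,\kappa_z\rangle\to0$ as $|z|\to1$ is compact.
Lemmas \ref{lemess} and \ref{lember} thus give $X\notin\mathfrak{T}$.
Finally, $\dot X$ is non-zero and has square zero, so it does not commute with $\dot X^*$.
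\end{proof}

Theorem \ref{thmberg} rules out a description by Toeplitz operators, but it does not describe $\ec(H^\infty)$ on $A^2$.
Toeplitz operators $T_g$ with compact Hankel operator $H_g$ belong to this algebra, since $[T_g,M_f]=H_{\bar f}^*H_g$.
We do not know whether the elements with vanishing Berezin transform all come from the dilation used above.

\begin{question}
Let $X\in\ec(H^\infty)$ act on $A^2$, and suppose that $\langle X\kappa_z,\kappa_z\rangle\to0$ as $|z|\to1$.
Is $X$ a compact perturbation of $J^*YJ$ for some $Y\in\cB(\mathcal{L})$ that commutes with every $V_f$?
\end{question}

\end{document}
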